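# How much can hide behind a convex body? A quantitative reliability theorem and the sharp constant 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose every $d$-dimensional shadow of a convex body $L\subset\mathbb R^n$ contains a translate of the corresponding shadow of $K$. Klain characterized the bodies $L$ for which this forces $K$ to fit inside $L$, and asked how large the volume ratio $|K|/|L|$ can be in general. We bound this ratio in terms of the invariant in his characterization. The largest ratio is $\exp(\Theta(n/d))$ for $d\le(1-\varepsilon)n$, and it tends to $1$ exactly when $d/n\to1$. For hyperplane shadows we prove $|K|\le\frac32|L|$ in every dimension. This universal constant is optimal; the previous one was $2.942$.

## 1. Introduction

A convex body is a compact convex set with interior. We write $|K|$ for volume and $h_K$ for the support function. Write $K\prec_d L$ if, for every $d$-dimensional subspace $\xi$, the orthogonal projection $L_\xi$ contains a translate of $K_\xi$.

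A *simplicial family* is a set of $k+1$ unit vectors that span a $k$-dimensional space and have a vanishing linear combination with positive coefficients. Let $s(L)+1$ be the largest size of a simplicial family of outer normals at regular boundary points of $L$. Thus $1\le s(L)\le n$.

Klain's **Reliability Theorem** [K1] states that $K\prec_dL$ always forces $L$ to contain a translate of $K$ if and only if $s(L)\le d$. It gives no estimate when $s(L)>d$. Problem II of [K1] asks for
$$\rho(n,d)=\sup\{|K|/|L| : K,L\subset\mathbb R^n,\ K\prec_dL\},\qquad 1\le d<n.$$

### Previous results

The best results I know of are the following.

* Chen, Khovanova and Klain [CKK] showed that $K\prec_dL$ implies that $\frac ndL$ contains a translate of $K$, and that this factor is sharp. See also Brandenberg and König [BK]. Hence $\rho(n,d)\le(n/d)^n$. Applying this in $s$-dimensional subspaces and using the Reliability Theorem gives $|K|\le(s/d)^n|L|$ when $s\ge\max\{d,s(L)\}$.
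* Since $K-K\subset L-L$, the Brunn–Minkowski and Rogers–Shephard inequalities give $\rho(n,d)\le2^{-n}\binom{2n}n\sim 2^n/\sqrt{\pi n}$. This is sharp for $d=1$. In particular $\rho(2,1)=3/2$.
* For hyperplane shadows, [CKK] obtains $\rho(n,n-1)\le2.942$ for all $n$, $\limsup\rho(n,n-1)\le e$, and $\rho(3,2)\le2.026$. The low-dimensional bounds use a theorem of Ball.
* Chen [C] proved $\rho(3,2)\ge1.1633\ldots$ by optimizing Minkowski combinations of a tetrahedron and its reflection. She conjectured that this construction is optimal in every dimension.

### New results

The dilation factor above cannot be improved, but volume obeys much stronger bounds.

**Theorem A (quantitative reliability).** *Let $1\le d\le s\le n$ and $d<n$. If $K,L\subset\mathbb R^n$ are convex bodies with $K\prec_dL$ and $s(L)\le s$, then*
$$\log\frac{|K|}{|L|}\le n\cdot\min\left\{\frac{\log(d+1)}{d},\ \ \frac{9}{4(d+1)},\ \ 18\Big(\frac1d-\frac1s\Big)\right\}.\tag{1}$$
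*Conversely, there are such bodies with $s(L)=s$ and*
$$\log\frac{|K|}{|L|}\ge\frac{n}{30\,d}\Big(1-\frac ds\Big)^2.\tag{2}$$

At $s=d$, (1) is the inequality $|K|\le|L|$ given by Klain's theorem. For $d\le(1-\varepsilon)s$, it is sharp up to a factor depending only on $\varepsilon$.

**Corollary B.** *For $1\le d<n$,*
$$\frac{(1+1/d)^n}{n+1}\le\rho(n,d)\le \exp\frac{9n}{4(d+1)},\qquad \frac{(n-d)^2}{15\,nd}\le\log\rho(n,d)\le\frac{18(n-d)}{d}.$$
*Along any sequence of pairs $(n,d)$, therefore, $\rho(n,d)$ is bounded if and only if $n/d$ is bounded, and $\rho(n,d)\to1$ if and only if $d/n\to1$.*

For $d=n/2$ the earlier bounds are exponential in $n$, whereas ours is the constant $e^{9/2}$. In fixed codimension $k$ the earlier bound tends to $e^k$, whereas the true limit is $1$.

**Theorem C (the sharp universal constant).** *If $n\ge2$ and $K\prec_{n-1}L$ in $\mathbb R^n$, then*
$$|K|\le\tfrac32|L|.$$
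*The constant is attained for $n=2$. For $n\ge4$ we have $\rho(n,n-1)<1.49$, and*
$$1.166<\frac6{(4-\sqrt3)^2}\le\rho(3,2)<1.44.$$

The last lower bound disproves Chen's conjecture.

To prove (1), we intersect $m$ random translates of $L$. The gradients of the volume of the intersection with respect to the $m$ translations sum to zero, so they can be used to test the shadow hypothesis. The Sobolev inequality bounds the resulting loss by an entropy increment. Theorem C uses a separate argument based on the Alexandrov–Fenchel inequality.

## 2. Preliminaries

We write $V(\cdot,\dots,\cdot)$ for mixed volume, and $K[j]$ for $j$ copies of $K$. We use the following standard facts; see [S] for mixed volumes.

**(F1) Minkowski's inequality.** If a polytope $P$ has facet normals $u_j$ and facet areas $a_j$, then $\sum a_ju_j=0$ and
$$\sum_j a_jh_K(u_j)=nV(K,P[n-1])\ge n|K|^{1/n}|P|^{(n-1)/n}.$$

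**(F2) The Alexandrov–Fenchel inequality** [S, §§7.3–7.4]. Let $B(K,L)=V(K,L,C_1,\dots,C_{n-2})$, all entries being convex bodies. Then $B(K,L)^2\ge B(K,K)B(L,L)$. Moreover, if $M$ is a convex body and $q=B(K,M)/B(L,M)$, then
$$B(K,K)-2qB(K,L)+q^2B(L,L)\le0.$$

**(F3) The anisotropic Sobolev inequality.** For a compactly supported Lipschitz function $F\ge0$ on $\mathbb R^n$,
$$\int h_K(\nabla F)\ge n|K|^{1/n}\|F\|_{n/(n-1)}.$$
We need this only when the sets $\{F\ge t\}$, $t>0$, are convex. In that case it follows from the coarea formula, Minkowski's inequality for these sets and $-K$, and the triangle inequality in $L^{n/(n-1)}$.

**(F4) Borell's moment inequality** [B]. If $w\ge0$ is log-concave on $(0,\infty)$ with finite positive integral, then $p\mapsto\Gamma(p)^{-1}\int_0^\infty t^{p-1}w(t)\,dt$ is log-concave for $p\ge1$.

In the upper bounds for $n\geq 3$, the shadow hypothesis is used through the following observation.

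**Lemma 1.** *If $K\prec_dL$ and $y_1+\dots+y_r=0$ with $r\le d+1$, then $\sum h_K(y_i)\le\sum h_L(y_i)$.*

*Proof.* The $y_i$ lie in a $d$-dimensional subspace $\xi$. For some $v$ we have $h_K(y)+\langle v,y\rangle\le h_L(y)$ for all $y\in\xi$. Sum over the $y_i$. ∎

Call an indexed family of nonzero vectors a *circuit* if its sum is zero and its directions are distinct and form a simplicial family.

**Lemma 2.** *Let $z_1,\dots,z_N$ be nonzero vectors with sum zero. There are finitely many $c^\alpha\in[0,\infty)^N$ with $\sum_\alpha c^\alpha=(1,\dots,1)$ such that, for each $\alpha$, the nonzero vectors $c_i^\alpha z_i$ form a circuit.*

*Proof.* Write $(1,\dots,1)$ as a sum of points on extreme rays of the pointed cone $\{c\ge0:\sum c_iz_i=0\}$. The vectors $z_i$ indexed by the support of an extreme ray have a one-dimensional space of linear dependences, spanned by a positive vector. Their directions are therefore distinct and simplicial. ∎

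## 3. Intersections of random translates

Let $P\subset\mathbb R^n$ be a polytope with $|P|=1$. Denote its facets by $F_j$, their outer unit normals by $u_j$, and their areas by $a_j$. For $x=(x_1,\dots,x_m)\in(\mathbb R^n)^m$ put
$$T(x)=\bigcap_{i=1}^m(P+x_i),\qquad f_m(x)=|T(x)|.$$
This is Schneider's higher-order covariogram [S70].

If a function of $x$ is invariant under simultaneous translation of all the $x_i$, we write $\int\cdots d\bar x$ for its integral with one $x_i$ fixed at $0$. The choice of $i$ is immaterial. We have $f_1=1$, and Fubini's theorem gives
$$\int_{\mathbb R^n}f_m(x)\,dx_1=f_{m-1}(x_2,\dots,x_m),\qquad\int f_m\,d\bar x=1.\tag3$$
Define
$$H_m=-\int f_m\log f_m\,d\bar x,\qquad H_1=0,\qquad\gamma_m=\frac{H_m-H_{m-1}}n\quad(m\ge2).$$
These numbers are finite, since $0\le f_m\le1$ and the support is bounded once $x_1=0$.

**Lemma 3.** *For $m\ge2$ we have $\displaystyle\gamma_m\le\min\Big\{\frac{\log m}{m-1},\frac9{4m}\Big\}$.*

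*Proof.* Let $X_1,X_2,\dots$ be independent and uniform in $P$, and let $Z_i=X_1-X_i$. The density of $(Z_2,\dots,Z_m)$ is $f_m(0,\cdot)$. Hence $n\gamma_m$ is the conditional entropy of $Z_m$ given $Z_2,\dots,Z_{m-1}$. The variables $Z_2,Z_3,\dots$ are exchangeable, and conditioning reduces entropy, so $\gamma_m$ is nonincreasing. Thus
$$n\gamma_m\le\frac{H_m-H_k}{m-k}\qquad(1\le k<m).\tag4$$

Fix $x_1=0$ and put $D=n(m-1)$. By Brunn–Minkowski, $\varphi=f_m^{1/n}$ is concave on the convex body $\{x:T(x)\ne\emptyset\}\subset\mathbb R^D$. Its maximum is $\varphi(0)=1$. For $t>0$ let $w(t)$ be the $D$-dimensional volume of $\{\varphi\ge t\}$. By Brunn–Minkowski again, $w$ is log-concave. Put
$$\psi(p)=\log\int\varphi^p=\log\Big(p\int_0^1t^{p-1}w(t)\,dt\Big),\qquad J_m=\int f_m^2\,d\bar x.$$
Then
$$\psi(n)=0,\qquad n\psi'(n)=-H_m,\qquad\psi(2n)=\log J_m.$$

*First bound.* For $0<t<t'<1$, concavity gives $\frac{1-t'}{1-t}\{\varphi\ge t\}\subset\{\varphi\ge t'\}$. So $\omega(t)=w(t)/(1-t)^D$ is nondecreasing. If $B_p$ has the Beta$(p,D+1)$ distribution, then
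$$e^{\psi(p)}=\frac{D!}{(p+1)\cdots(p+D)}\,\mathbb E\,\omega(B_p).$$
Since $B_p$ increases stochastically with $p$,
$$\psi'(n)\ge-\sum_{j=1}^D\frac1{n+j}\ge-\log m.$$
Thus $H_m\le n\log m$. Now use (4) with $k=1$.

*Second bound.* We compare $H_m$ with the Rényi entropy $-\log J_m$. Comparisons of this kind under convexity assumptions were developed by Bobkov and Madiman [BM]. By (F4),
$$\psi''(p)\le(\log\Gamma)''(p+1)=\sum_{j\ge1}\frac1{(p+j)^2}\le\frac1p .$$
Taylor's formula gives
$$\log J_m+H_m=\int_n^{2n}(2n-p)\psi''(p)\,dp\le n\log\frac4e.\tag5$$
In the other direction, Jensen's inequality gives $H_k\ge-\log J_k$.

Let $g(\theta)=|P\cap(P-\theta)|$. Then
$$J_m=\mathbb E\,\Big|\bigcap_{i=1}^m(P-X_i)\Big|=\int_{\mathbb R^n}g(\theta)^m\,d\theta.$$
The function $g$ is log-concave and $g(0)=1$, so $g(k\theta/m)^m\ge g(\theta)^k$. Hence $J_m\ge(k/m)^nJ_k$. Together with (5), this gives
$$H_m-H_k\le n\log\frac{4m}{ek}.$$

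Take $k=\lfloor m/2\rfloor$, so that $\tau=k/m\in[\frac13,\frac12]$. On this interval $\log\frac4{e\tau}\le\frac94(1-\tau)$. Indeed, by convexity it suffices to check the endpoints, where $\log12-1<\frac32$ and $\log8-1<\frac98$. Now (4) gives $\gamma_m\le\frac9{4m}$. ∎

For $m\ge2$, let $a_{ij}(x)$ be the $(n-1)$-dimensional volume of $(F_j+x_i)\cap T(x)$, and put
$$Y_i(x)=\sum_ja_{ij}(x)u_j.$$

**Lemma 4.** *We have $\sum_iY_i=0$ almost everywhere, and $\int a_{ij}\,d\bar x=a_j$. For every convex body $K$ and every $i$,*
$$\int h_K(Y_i)\,d\bar x\ge n|K|^{1/n}e^{-\gamma_m}.$$

*Proof.* By symmetry we may take $i=1$. Fix $x'=(x_2,\dots,x_m)$, and put $Q=\bigcap_{i\ge2}(P+x_i)$ and $c=|Q|=f_{m-1}(x')$. Then
$$F(x_1):=f_m(x_1,x')=\int_P\mathbf 1_Q(z+x_1)\,dz,\qquad a_{1j}(x)=\int_{F_j}\mathbf 1_Q(z+x_1)\,dz.$$
The second formula gives $\int a_{1j}\,dx_1=a_jc$, and hence $\int a_{1j}\,d\bar x=a_j$.

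By the divergence theorem, the distributional gradient of $F$ is $Y_1$, which is uniformly bounded. So $f_m$ is Lipschitz and $\nabla_{x_i}f_m=Y_i$ almost everywhere. Invariance under simultaneous translation gives $\sum_iY_i=0$.

If $c>0$, then $p=F/c$ is a probability density, and Jensen's inequality gives
$$\|p\|_{n/(n-1)}=\Big(\int p\cdot p^{1/(n-1)}\Big)^{(n-1)/n}\ge\exp\Big(\frac1n\int p\log p\Big).$$
Therefore, by (F3),
$$\int h_K(Y_1)\,dx_1\ge n|K|^{1/n}\,c\,\exp\Big(\frac1{nc}\int F\log\frac Fc\,dx_1\Big).$$
If $c=0$, the left side vanishes. Now integrate over $x'$, applying Jensen's inequality with respect to the probability density $c=f_{m-1}$. By (3), the mean of the exponent is $(H_{m-1}-H_m)/n=-\gamma_m$. ∎

## 4. Proof of the upper bound (1)

As in the proof of the Reliability Theorem in [K1], $L$ is a decreasing limit of polytopes $P\supset L$ whose facet normals are normals at regular points of $L$. These satisfy $K\prec_dP$ and $s(P)\le s$. So we may assume that $L=P$ is a polytope, and by scaling that $|P|=1$. Put $\lambda=|K|^{1/n}$.

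### The first two bounds

Take $m=d+1$. By Lemmas 1 and 4 and the subadditivity of $h_P$, almost everywhere
$$\sum_ih_K(Y_i)\le\sum_ih_P(Y_i)\le\sum_{i,j}a_{ij}h_P(u_j).$$
Integrating gives $mn\lambda e^{-\gamma_m}\le m\sum_ja_jh_P(u_j)=mn$. Hence $\log|K|\le n\gamma_{d+1}$, and Lemma 3 gives the first two bounds in (1).

### The third bound

For $s=d$ this follows from Klain's theorem. If $s-d>(s+1)/4$, it follows from the second bound, since then $\frac9{4(d+1)}\le\frac{9(s-d)}{sd}$.

Assume $1\le s-d\le(s+1)/4$. The idea is to add together only as many normals as Lemma 1 requires. Put
$$m=\Big\lfloor\frac{s+1}2\Big\rfloor,\qquad\beta=\frac{2(s-d)}{s+1-m}.$$
Then $2\le m\le d+1$ and $0<\beta\le1$.

**Claim.** *Let $y_1+\dots+y_r=0$ with $r\le s+1$, and give each $y_l$ one of $m$ colours. Let $y^{(i)}$ be the sum of the vectors of colour $i$. Then*
$$(1-\beta)\sum_lh_K(y_l)+\beta\sum_ih_K(y^{(i)})\le\sum_lh_P(y_l).\tag6$$

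*Proof.* Put $S=\sum_lh_K(y_l)$ and $S'=\sum_ih_K(y^{(i)})$, so that $S'\le S$. If $r\le d+1$, Lemma 1 gives (6).

Otherwise put $k=r-d-1$. Since $m\le d+1$, the quotient $2(r-d-1)/(r-m)$ is nondecreasing in $r$. Hence
$$\frac{2k}{r-m}\le\beta\le1.$$
Form as many disjoint pairs of equally coloured vectors as possible. At most one vector of each colour is left over, so there are at least $(r-m)/2\ge k$ pairs.

Define the cost of a pair $y,y'$ to be $h_K(y)+h_K(y')-h_K(y+y')\ge0$. By subadditivity, all the pairs together cost at most $S-S'$. So the $k$ cheapest pairs cost at most $\beta(S-S')$.

Replace each of these $k$ pairs by its sum. This leaves $d+1$ vectors with sum zero, and does not increase the sum of the values of $h_P$. Lemma 1 gives $S-\beta(S-S')\le\sum_lh_P(y_l)$, which is (6). ∎

For almost every $x$, the nonzero vectors $a_{ij}(x)u_j$ sum to zero. Give $a_{ij}u_j$ the colour $i$, and decompose this family into circuits by Lemma 2. Each circuit has at most $s+1$ members, because $s(P)\le s$. Apply (6) to each circuit and add. Subadditivity of $h_K$ yields
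$$(1-\beta)\sum_{i,j}a_{ij}h_K(u_j)+\beta\sum_ih_K(Y_i)\le\sum_{i,j}a_{ij}h_P(u_j).$$
Integrate, use Lemma 4 and (F1), and divide by $mn$. We obtain
$$\lambda\big(1-\beta+\beta e^{-\gamma_m}\big)\le1.$$
The bracket is at least $e^{-\beta\gamma_m}$ by convexity. Since $m(s+1-m)\ge s(s+2)/4$, Lemma 3 gives
$$\log|K|\le n\beta\gamma_m\le\frac{9n(s-d)}{2m(s+1-m)}\le\frac{18n(s-d)}{s(s+2)}\le18n\Big(\frac1d-\frac1s\Big).$$
This proves (1). Taking $s=n$ gives the upper bounds in Corollary B. ∎

## 5. Proof of the upper bounds in Theorem C

The case $n=2$ is known: $4|K|\le|K-K|\le|L-L|\le6|L|$, with equality when $L$ is a triangle and $K=\frac12(L-L)$. From now on $n\ge3$.

**Lemma 5.** *Let $K,L,M$ be convex bodies, and put*
$$r=\frac{V(K,L[n-1])}{|L|},\qquad q=\frac{V(M,K,L[n-2])}{V(M,L[n-1])}.$$
*If $q\le r$, then $|K|/|L|\le q^{n-1}\big(nr-(n-1)q\big)$.*

*Proof.* Put $V_j=V(K[j],L[n-j])$ and $W_j=V(M,K[j],L[n-1-j])$. By (F2), the ratios $r_j=V_{j+1}/V_j$ and $q_j=W_{j+1}/W_j$ are nonincreasing in $j$. They start at $r_0=r$ and $q_0=q$.

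For $0\le j\le n-2$, consider the convex quadratic
$$p_j(t)=V_{j+2}-2tV_{j+1}+t^2V_j.$$
Apply (F2) to $B=V(\cdot,\cdot,K[j],L[n-2-j])$. It gives $p_j(r_j)\le0$ and $p_j(q_j)\le0$. Since $q_j\le q$, it follows that $p_j(q)\le0$ whenever $r_j\ge q$.

Let $\delta_j=V_{j+1}/q^{j+1}-V_j/q^j$, which has the sign of $r_j-q$.

* If $\delta_j\ge0$, then $p_j(q)\le0$, which says that $\delta_{j+1}\le\delta_j$.
* If $\delta_j<0$, then $r_{j+1}\le r_j<q$, so $\delta_{j+1}<0$.

Since $\delta_0\ge0$, we get $\delta_j\le\delta_0$ for all $j$. Summing gives $V_n/q^n\le V_0+n(V_1/q-V_0)$, as claimed. ∎

Let $K\prec_{n-1}L$. By approximation from outside, assume that $L$ is a polytope, with facet normals $u_j$ and areas $a_j$. Define $r$ as in Lemma 5. If $r\le1$, then $|K|\le|L|$ by (F1). So assume $r>1$.

**Step 1: choosing a circumscribed simplex.** We have $\sum h_K(a_ju_j)=r\sum h_L(a_ju_j)$. Decompose the family $(a_ju_j)$ by Lemma 2. The sum of $h_L$ over each circuit is positive, since $L$ has interior. Some circuit $(v_i)$ therefore satisfies, after rescaling,
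$$\sum_ih_L(v_i)=1,\qquad\sum_ih_K(v_i)\ge r.$$
By Lemma 1 it has more than $n$ members, hence exactly $n+1$. Thus
$$\Delta=\{x:\langle x,v_i\rangle\le h_L(v_i),\ 0\le i\le n\}$$
is a simplex containing $L$, and $h_\Delta(v_i)=h_L(v_i)$. Put
$$N_j=V((-\Delta)[j],L[n-j]),\qquad q=\frac{V(-\Delta,K,L[n-2])}{N_1}.$$

**Step 2: a linear inequality.** We show that
$$N_2(r-1)\le N_1(1-q).\tag7$$
Let $\mu$ be $1/n$ times the mixed area measure of $(-\Delta,L[n-2])$. It is a finitely supported positive measure on the unit sphere, and
$$\int u\,d\mu(u)=0,\qquad\int h_A\,d\mu=V(A,-\Delta,L[n-2])$$
for every convex body $A$.

The mass at $u$ is proportional to the mixed volume of the faces in direction $u$. It vanishes if the face of $-\Delta$ in that direction is a point. So for $u\in\operatorname{supp}\mu$, the vector $-u$ lies in the normal cone of an edge of $\Delta$. This cone is generated by $n-1$ of the $v_i$, and $h_\Delta$ is linear on it. Hence
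$$u+\sum_ic_i(u)v_i=0,\qquad h_{-\Delta}(u)=\sum_ic_i(u)h_L(v_i),\tag8$$
where $c_i(u)\ge0$ and at most $n-1$ of the $c_i(u)$ are nonzero.

Integrate the first identity in (8). Up to scale, the only linear relation among the $v_i$ is $\sum v_i=0$, so all the integrals $\int c_i\,d\mu$ are equal. Integrating the second identity shows that their common value is $N_2$.

The first identity has at most $n$ nonzero terms. So Lemma 1 gives
$$(h_K-h_L)(u)+\sum_ic_i(u)(h_K-h_L)(v_i)\le0.$$
Integrating gives $N_1(q-1)+N_2(r-1)\le0$, which is (7).

**Step 3: the volume bound.** Let $z\ge N_1/N_2$. By (7), $0<q<1<r\le1+z(1-q)$. Put
$$A=1+\frac{nz}{n-1},\qquad y=nr-(n-1)q>0.$$
Then $(n-1)Aq+y\le n(1+z)$. The arithmetic–geometric mean inequality gives $(Aq)^{n-1}y\le(1+z)^n$. By Lemma 5 with $M=-\Delta$,
$$\frac{|K|}{|L|}\le\Phi_n(z):=\frac{(1+z)^n}{A^{n-1}}=(1+z)\Big(1+\frac{z}{(n-1)(1+z)}\Big)^{-(n-1)}.\tag9$$
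For fixed $z$, the last expression decreases with $n$.

**Step 4: the case $n\ge4$.** Since $L\subset\Delta$ and $n\Delta$ contains a translate of $-\Delta$, we have $N_1\le n|\Delta|=nN_n$. The sequence $N_j$ is log-concave by (F2), so
$$(N_2/N_1)^{n-1}\ge N_n/N_1\ge1/n.$$
Thus $N_1/N_2\le n^{1/(n-1)}\le4^{1/3}<8/5$. By (9),
$$\frac{|K|}{|L|}\le\Phi_4(8/5)=\frac{(13/5)^4}{(47/15)^3}<1.49.$$

**Step 5: the case $n=3$.** We claim that $N_1/N_2\le7/5$. Let $B(\cdot,\cdot)=V(\cdot,\cdot,-\Delta)/|\Delta|$. Formula (10) below gives
$$B(\Delta,\Delta)=B(\Delta,-\Delta)=3,\qquad B(-\Delta,-\Delta)=1.$$
Put $R=B(L,-\Delta)$. Then $R\le3$ and $N_1/N_2=B(L,L)/R$.

By (F2) for the pair $L,-\Delta$, we have $B(L,L)\le R^2$. This proves the claim when $R\le7/5$.

For $7/5\le R\le3$, let $Q=\Delta-\Delta$. Then $B(Q,Q)=10$ and $B(L,Q)\le3+R$. By (F2) for the pair $L,Q$,
$$\frac{N_1}{N_2}\le\frac{(3+R)^2}{10R}\le\frac{(22/5)^2}{14}<\frac75,$$
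because $(3+R)^2/R$ decreases on $(0,3]$. This proves the claim. By (9),
$$\frac{|K|}{|L|}\le\Phi_3(7/5)=\frac{(12/5)^3}{(31/10)^2}<1.44.\qquad∎$$

## 6. Lower bounds

We use Klain's criterion [K2]: $K\prec_dL$ if and only if every set of at most $d+1$ points of $K$ can be translated into $L$. In particular, the relation $\prec_d$ is preserved by Cartesian products.

### Simplices and their products

Inequality (2) is trivial for $d=s$, by taking $K=L$. Let $d<s$, and let $\Delta\subset\mathbb R^s$ be a simplex. We use the interpolation from [CKK, C]:
$$\Delta_t=(1-t)\Delta-\tfrac td\Delta,\qquad0\le t\le1.$$
Every $d$-dimensional convex body $A$ contains a translate of $-A/d$, so $\Delta_t\prec_d\Delta$. The classical formula for the mixed volumes of a simplex and its reflection (see [RS]) is
$$|a\Delta-a'\Delta|=|\Delta|\sum_{j=0}^s\binom sj^2a^{s-j}(a')^j\qquad(a,a'\ge0).\tag{10}$$
Put $G=\max_t|\Delta_t|/|\Delta|$, $b=s/d$ and $\eta=1-d/s$.

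First take $t=(b-1)/(sb-1)$ and keep the terms $j=0,1$ of (10). This gives
$$G\ge(1-t)^{s-1}\big(1+(sb-1)t\big)=b\Big(1+\frac\eta{s-1}\Big)^{-(s-1)}\ge\frac{e^{-\eta}}{1-\eta}\ge e^{\eta^2/2}.$$

Next, if $b\ge e^2$, take $j=\lfloor b/e^2\rfloor$ and $t=j/s$, and keep only the $j$-th term. Since $\binom sj\ge(s/j)^j$ and $(1-j/s)^{s-j}\ge e^{-j}$,
$$G\ge\Big(\frac b{ej}\Big)^j\ge e^j\ge e^{b/(2e^2)}.$$

Use the first estimate for $b\le e^2$ and the second for $b\ge e^2$. Since $2e^2<15$, in all cases
$$\log G\ge\frac{b\eta^2}{15}=\frac{(s-d)^2}{15\,sd}.\tag{11}$$

Finally, take $t=1/(d+1)$. The Cauchy–Schwarz inequality applied to (10) gives
$$G\ge\frac{\big(\sqrt{1-t}+\sqrt{t/d}\,\big)^{2s}}{s+1}=\frac{(1+1/d)^s}{s+1}.$$
With $s=n$, this and (11) complete the proof of Corollary B.

For general $s$, let $k=\lfloor n/s\rfloor\ge n/(2s)$, and let $C$ be a cube of dimension $n-ks$. With $t$ optimal, take the Cartesian products $L=\Delta^k\times C$ and $K=\Delta_t^k\times C$. Then $K\prec_dL$ and $|K|/|L|=G^k$. A minimally dependent set of facet normals of a product comes from a single factor, so $s(L)=s$. Now (11) gives (2), which completes Theorem A. ∎

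### A better example in dimension three

For $0<t<\frac12$, consider the following bodies in parallel hyperplanes of $\mathbb R^4$:
$$L=\Big\{x\ge0:\sum x_i=1\Big\},\qquad K=\Big\{x\ge0:\sum x_i=1+t,\ \ x_i+x_j\ge t\ \ (i\ne j)\Big\}.$$
Take three points of $K$, and let $m_i$ be the minimum of their $i$-th coordinates. Two of the four minima are attained at the same point, so $\sum m_i\ge t$. Choose $v$ with $0\le v_i\le m_i$ and $\sum v_i=t$. Subtracting $v$ moves all three points into $L$.

Identify both bodies with their images in $\mathbb R^3$ under the linear map
$$x\mapsto(x_1+x_2-x_3-x_4,\ \ x_1-x_2+x_3-x_4,\ \ x_1-x_2-x_3+x_4).$$
By Klain's criterion, $K\prec_2L$.

The body $L$ is a tetrahedron of volume $8/3$. The body $K$ is $[-(1-t),1-t]^3\cap(1+t)L$. It is a cube with four non-overlapping corners removed, each with legs of length $2-4t$. Therefore
$$\frac{|K|}{|L|}=\frac38\Big(8(1-t)^3-\frac46(2-4t)^3\Big)=3(1-t)^3-2(1-2t)^3.$$
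At $t=(2-\sqrt3)/(4-\sqrt3)$ this equals $6/(4-\sqrt3)^2>1.166$. This completes Theorem C. ∎

## 7. What remains open

The exact value of $\rho(n,d)$ for $2\le d<n$ is not determined here. When $n-d=o(n)$, Corollary B shows that $\rho(n,d)\to1$, but leaves the rate between the orders $(1-d/n)^2$ and $1-d/n$. For fixed $d\ge2$, the exponential growth rate lies between $1+1/d$ and $\min\{(d+1)^{1/d},e^{9/(4d+4)}\}$.
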